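# Accumulated phases, random walks and minimum energy control of inhomogeneous quantum ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single bounded field can steer an ensemble of spins with Larmor dispersion and rf-inhomogeneity close to any target profile. We determine how much pulse energy this takes. For transfers from equilibrium to an arbitrary measurable profile, we give an explicit energy that suffices under every amplitude bound and is optimal in the limit of weak fields. It does not depend on the regularity of the target. For a flip angle profile, compensating rf-inhomogeneity to arbitrary accuracy costs exactly as much as driving the most weakly coupled spins alone. Arbitrary parameter dependent rotations can be produced with energy logarithmic in the inverse error. We also show that the price of these savings is pulse duration.

## I. INTRODUCTION

In magnetic resonance and quantum information processing, one field often drives many spins whose resonance frequencies and couplings to the field differ. Composite and adiabatic pulses are the standard remedies [1, 2]. They typically deposit more energy than uncompensated pulses, and sample heating limits their use. It is therefore natural to ask how much of this energy is needed.

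The model is the Bloch equation
$$\dot X=\big(\omega\Omega_z+\epsilon u(t)\Omega_y+\epsilon v(t)\Omega_x\big)X,\qquad X(0)=e_z,\tag{1}$$
where $\Omega_x,\Omega_y,\Omega_z$ generate rotations about the coordinate axes. The parameter $x=(\omega,\epsilon)$ ranges over $K=[-B,B]\times[1-\delta,1+\delta]$, with $0<\delta<1$. A pulse is a bounded function $q=v+iu$ on an interval $[0,T]$ of free length. Its amplitude is $\sup|q|$ and its energy is $\int|q|^2dt$. We write $U$ for the propagator at time $T$, and $\|\cdot\|$ for the $L^2$ norm with respect to normalized area on $K$.

Li and Khaneja [3, 4] showed that (1) is ensemble controllable in this norm with bounded controls. Their argument uses Lie brackets and polynomial approximation, and does not estimate the cost. Later work separated exact from approximate controllability [5], gave general Lie algebraic criteria [6], and reduced the number of controls to one [7]. Quantum signal processing gives bounds on sequence length [8, 9]. The closest result on energy is Epstein's minimum energy synthesis by inverse scattering [10, 11], which treats a single known value of $\epsilon$. We know of no corresponding formula with rf-inhomogeneity, nor of an energy bound uniform over targets.

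We show that, under any amplitude bound, the ensemble can be brought within distance $r$ of a measurable target $n:K\to S^2$, up to an arbitrarily small $L^2$ error, with energy
$$E_*(n,r)=\frac4\pi\int_{-B}^{B}\operatorname*{ess\,sup}_{\epsilon}\ \frac1{\epsilon^2}\log^+\frac{|n(\omega,\epsilon)-e_z|}{r}\,d\omega .\tag{2}$$
As the amplitude bound tends to zero, no smaller energy suffices. For the transfer from $(0,0,1)$ to $(1,0,0)$ that motivates [3], this gives
$$E_*=\frac{8B}{\pi(1-\delta)^2}\log\frac{\sqrt2}{r}.$$

The construction uses two known effects. An off-resonant field produces a Bloch–Siegert phase proportional to $\epsilon^2$, which Martin et al. [12] used for selective excitation. Such phases can also accumulate logarithmically when frequencies are visited in order. This underlies the counterexamples of Muscalu, Tao and Thiele [13] and of Denisov [14] in nonlinear Fourier analysis. Our new step is to obtain an *arbitrary* phase function of $(\omega,\epsilon)$ in this way at vanishing cost, and to use it to run an optimal random walk on the sphere.

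The paper is arranged as follows. Section II develops the phase mechanism through examples. Section III uses it to steer (1) with bounded energy. Section IV defines the minimum energy, proves the matching lower bounds, and gives a negative result on duration.

## II. LIE BRACKETS AND ACCUMULATED PHASES

For $w\in\mathbb C$, put $\Omega(w)=\operatorname{Re}w\,\Omega_x+\operatorname{Im}w\,\Omega_y$, $R(w)=e^{\Omega(w)}$ and $Z(\phi)=e^{\phi\Omega_z}$. Then
$$Z(\phi)R(w)Z(-\phi)=R(e^{i\phi}w),\qquad[\Omega(w),\Omega(w')]=\operatorname{Im}(\bar ww')\,\Omega_z .$$
Matrices carry the operator norm $|\cdot|$, so errors in a product of rotations add. Later factors stand on the left.

It is convenient to reverse time. Put $p(t)=-q(T-t)$, and let $G_p$ be the propagator of $\dot G=\epsilon\,\Omega(p(t)e^{i\omega t})G$ across the support of $p$. Then
$$G_p=Z(\omega T)U^{-1},\qquad X(T)\cdot n=(G_pn)_z.\tag{3}$$
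Multiplying $p$ by $e^{i\phi}$ and delaying it by $\tau$ conjugates $G_p$ by $Z(\phi+\omega\tau)$.

Fix $p_0\in C_c^\infty(\mathbb R)$ such that $\hat p_0(\omega)=\int p_0e^{i\omega t}dt$ is positive on $[-B,B]$. The Magnus expansion gives
$$G_{sp_0}=Z(\beta s^2)R(\alpha s)+O(s^3),\qquad\alpha(x)=\epsilon\hat p_0(\omega),\tag{4}$$
with $\beta$ real and continuous on $K$. Constants in Sections II and III may depend on $p_0$. Pointwise estimates are uniform in $x$.

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(\theta)=e^{2\pi i\theta}$, and let $|\theta|_{\mathbb T}$ be the distance to the nearest integer. A *train* is a finite sequence of taps $s_j\chi_j(x)$ in slots $j=1,\dots,N$, where $s_j\ge0$ is constant and $\chi_j$ is continuous with $|\chi_j|=1$. In analogy with the hard pulse model [15], its propagator is defined as
$$G(x,\theta)=\prod_j Z(\beta s_j^2)\,R\big(\alpha s_j\chi_j\,e(j\theta)\big),\qquad\theta\in\mathbb T.\tag{5}$$
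Its *cost* is $\sum s_j^2$ and its *mesh* is $\max s_j$. A *block* is defined in the same way on any finite interval of integers. Delaying a block by $k$ slots conjugates its propagator by $Z(2\pi k\theta)$.

Copies of $p_0$ directly provide the phases in
$$\mathcal U_0=\{e^{i(\phi+\omega\tau)}:\phi,\tau\in\mathbb R\}.$$
We call a train *ideal* if its phases are $e^{i\phi_j(x)}$ with arbitrary real continuous $\phi_j$. Our aim is to simulate ideal trains at no extra cost. Below, $\mathcal U$ is any class of phases closed under multiplication by unimodular constants.

**Example 1: Main concept.** For a block, put $w_j=\alpha s_j\chi_je(j\theta)$, $S_j=\sum_{k\le j}w_k$ and $S^*=\max|S_j|$. Let $S$ be the full sum. Then
$$G=R(S)\,Z\Big(\beta\sum s_j^2+\tfrac12\sum\operatorname{Im}(\bar w_jS_{j-1})\Big)+O\Big((S^*)^2\sum|w_j|\Big).\tag{6}$$
Thus the first Lie bracket describes even a long block, provided its partial sums stay small.

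To prove (6), we may assume $S^*\le1$, since otherwise the bound is trivial. The smooth function
$$R(-S'-w)R(w)R(S')-Z(\tfrac12\operatorname{Im}\bar wS')$$
vanishes at $w=0$, and its Taylor expansion at the origin has no terms of degree at most two. Hence it is $O(|w|(|w|+|S'|)^2)$. Now write
$$G=R(S)\prod_jR(-S_j)Z(\beta s_j^2)R(w_j)R(S_{j-1}).$$
Moving $Z(\beta s_j^2)$ past $R(-S_j)$ causes an error $O(|w_j|^2S^*)$. Since $|w_j|\le2S^*$, (6) follows.

**Example 2: Selective blocks.** Fix $0<a<1/16$. Choose a real $g\in C_c^\infty(-a,1+a)$ that equals $1$ on $[a,1-a]$ and satisfies $\sum_{l\in\mathbb Z}g(t-l)^2=1$. For an integer $M\ge2$, put $L=M^2$. Let $g_l$ be the periodization of $g(L\theta-l)$, for $0\le l<L$. Then $\sum_lg_l^2=1$.

The $k$th Fourier coefficient of $g_l$ has the form
$$g_{l,k}=L^{-1}h(k/L)\,e(-kl/L),$$
where $h$ is a fixed Schwartz function. Given $0\le s\le1$ and $\chi\in\mathcal U$, define *probe* $l$ to be the block with taps $s\chi g_{l,k}$, $|k|\le N_0$. By Parseval's identity, the $L$ probes together cost at most $s^2$.

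For each probe $\sum|w_k|=O_a(s)$, and summation by parts gives
$$S^*=O_a\big(s/(1+L|\theta-l/L|_{\mathbb T})\big).$$
Let $\mathcal Hf(\theta)=\mathrm{p.v.}\int_{\mathbb T}f(t)\cot\pi(\theta-t)\,dt$ be the conjugate function. Its Fourier multiplier is $-i\operatorname{sgn}k$, so
$$\tfrac12\sum\operatorname{Im}(\bar w_kS_{k-1})=-\tfrac14\mathcal H(|S|^2).$$
By (6), probe $l$ therefore has propagator
$$R(\alpha s\chi g_l)\,Z\Big(\frac{\beta s^2}{L}-\frac{\alpha^2s^2}{4}\mathcal H(g_l^2)\Big)+O_a\Big(\frac{s^3}{(1+L|\theta-l/L|_{\mathbb T})^2}\Big)+o(1)\tag{7}$$
as $N_0\to\infty$. The $O_a$ terms sum over $l$ to $O_a(s^3)$, independently of $M$.

**Example 3: Off-resonant blocks.** Let $P$ lie in the complex linear span of $\mathcal U$. Write it as the mean of a $d$-periodic sequence $b_k(x)$ whose terms are nonnegative constant multiples of members of $\mathcal U$. Expand
$$b_k=\sum_{\nu=0}^{d-1}P_\nu\,e(-k\nu/d),\qquad P_0=P.$$
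Let $d$ divide $M$, and put $\lambda=4\pi/(M\log M)$. For $0\le i<M$, define *pump* $i$ by the taps
$$(\lambda/N_0)^{1/2}\,b_k\,e(-ki/M),\qquad1\le k\le N_0.$$
The $M$ pumps together cost $O(1/\log M)$.

Suppose $|M\theta|_{\mathbb T}\ge2a$. Then each $\theta_\nu=\theta-i/M-\nu/d$ is at least $2a/M$ from the integers. For fixed $M$ we have $S^*=O(N_0^{-1/2})$ and $\sum|w_k|=O(N_0^{1/2})$, so the error in (6) tends to zero.

Now sum the geometric series in $S_{k-1}$. The only terms of $\bar w_kS_{k-1}$ that do not oscillate in $k$ are $\alpha^2\lambda N_0^{-1}|P_\nu|^2/(e(\theta_\nu)-1)$. Hence pump $i$ has propagator
$$Z\Big(-\frac{\alpha^2\lambda}{4}\sum_\nu|P_\nu|^2\cot\pi\big(\theta-\tfrac iM-\tfrac\nu d\big)+O(\lambda)\Big)+o(1)\tag{8}$$
as $N_0\to\infty$, uniformly in such $\theta$.

**Example 4: The effect of ordering.** Divide $\mathbb T$ into $M$ cells $[i/M,(i+1)/M)$. Each cell consists of $M$ windows $[l/L,(l+1)/L)$. Visit the cells in increasing order. In cell $i$, play pump $i$ and then the probes of its windows in *decreasing* order. Delay the blocks so that they are disjoint and occur in this order, and let $k_l$ be the delay of probe $l$.

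Call $\theta$ *good* if
$$|\theta|_{\mathbb T},\ |d\theta|_{\mathbb T},\ |M\theta|_{\mathbb T},\ |L\theta|_{\mathbb T}\ \ge\ 2a.$$
The remaining set has measure at most $16a$. We claim that for good $\theta$ in window $l$, the total propagator is
$$Z(\beta s^2)\,R\big(\alpha s\chi\,e^{i\alpha^2|P|^2}e(k_l\theta)\big)+O_a(s^3)+O(1/\log M)+o(1).\tag{9}$$
Here $M$ is large and $o(1)$ refers to $N_0\to\infty$ at fixed $M$. The constant in $O(1/\log M)$ may depend on $a$ and the $b_k$. The constant in $O_a(s^3)$ does not depend on $P$, $d$ or $\chi$.

Indeed, $g_l(\theta)=1$ and all other $g_{l'}(\theta)$ vanish. Up to the errors in (7) and (8), every factor except one is a $z$ rotation. The product is thus $Z(\Phi)R(e^{-i\Phi_0}\alpha s\chi e(k_l\theta))$, where $\Phi$ is the total $z$ angle and $\Phi_0$ is the part that precedes the factor $R$. Let $i$ be the cell containing $\theta$.

*Contribution of the probes.* They contribute exactly $\beta s^2$ to $\Phi$, because $\mathcal H1=0$. The windows played up to and including $l$ form the set
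$$I=[0,i/M]\cup[l/L,(i+1)/M],$$
and
$$\mathcal H1_I(\theta)=\frac1\pi\log\left|\frac{\sin\pi\theta\ \sin\pi(\theta-l/L)}{\sin\pi(\theta-i/M)\,\sin\pi(\theta-(i+1)/M)}\right|=O_a(1).$$
The last step holds because numerator and denominator are both of order $M^{-2}$. The corresponding sum of the $g_{l'}^2$ differs from $1_I$ by at most one, and only within $a/L$ of the endpoints of $I$. These endpoints are at least $2a/L$ from $\theta$, so the difference changes $\mathcal H$ by $O_a(1)$. The probes therefore contribute $O_a(s^2)$ to $\Phi_0$.

*Contribution of the pumps.* If $|Mt|_{\mathbb T}\ge2a$, then
$$\frac1M\sum_{k=0}^{i}\cot\pi(t-k/M)=\frac1\pi\log\left|\frac{\sin\pi t}{\sin\pi(t-i/M)}\right|+O_a(1).\tag{10}$$
To see this, compare the $k$th term, for $k<i$, with the principal value integral over $[t-(k+1)/M,\,t-k/M]$. They differ by $O_a((1+M|t-k/M|_{\mathbb T})^{-2})$. The last term is $O_a(1)$.

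At $t=\theta$, (10) equals $\pi^{-1}\log M+O_a(1)$. At $t=\theta-\nu/d$ with $\nu\ne0$, it is $O_{a,d}(1)$, since both sines are bounded away from zero. So the pumps contribute $-\alpha^2|P|^2+O(1/\log M)$ to $\Phi_0$. Their contribution to $\Phi$ is $O(1/\log M)$, because
$$\frac1M\sum_{k=0}^{M-1}\cot\pi(t-k/M)=\cot\pi Mt=O_a(1).$$
This proves (9).

**Remark.** The increasing order lets pumps of vanishing cost produce a phase of order one. The decreasing order inside each cell prevents the probes from producing a large phase of their own.

Define
$$\mathcal U^+=\{\chi e^{i\alpha^2|P|^2}:\chi\in\mathcal U,\ P\in\operatorname{span}\mathcal U\}.$$

**Lemma 1.** For $0<\eta<1$ there is $\sigma>0$, independent of $\mathcal U$, with the following property. Let $G_1,G_2$ be propagators of trains with phases in $\mathcal U^+$, cost at most $2$ and mesh at most $\sigma$. Then there are trains with phases in $\mathcal U$, arbitrarily small mesh, and costs larger by at most $\eta$, whose propagators satisfy
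$$|G'_k(x,\theta)-G_k(x,\vartheta(\theta))|\le\eta,\qquad k=1,2.$$
This holds for all $x$ and all $\theta$ outside a set of measure at most $\eta$. The map $\vartheta:\mathbb T\to\mathbb T$ preserves measure and is the same for both trains.

*Proof:* Take $a=\eta/16$. Padding with zeros, we may assume that both trains have length $N$ and that all taps use the same $d$. Replace each tap by the sequence of Example 4.

Let $\operatorname{rk}(l)\in\{1,\dots,L\}$ be the position of probe $l$ among the probes of that sequence. For tap $j$, choose
$$k_l=jD_l,\qquad D_l=D\,(NL+\operatorname{rk}(l)),$$
where $D$ is a multiple of $L$. These delays increase lexicographically in $(j,\operatorname{rk}(l))$, with gaps of at least $D$. For large $D$, all blocks fit in the required order, with the pumps in the gaps.

Put $\vartheta(\theta)=D_l\theta$ on window $l$. This map preserves measure because $L$ divides $D_l$. By (9), the error at good $\theta$ is at most
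$$C_a\sum s_j^3+O(1/\log M)+o(1).$$
The first term is at most $2C_a\sigma$, which is at most $\eta/2$ for suitable $\sigma$. Now choose $M$, then $N_0$, then $D$ large. The added cost is $O(1/\log M)$. Probe taps are $O_a(1/L)$ and pump taps are $O(N_0^{-1/2})$, so the mesh is as small as we wish. $\square$

**Lemma 2.** Let $\Gamma$ be a continuous function on $K\times SO(3)^2$, and let $\eta>0$. There is $\sigma>0$ with the following property. For any two ideal trains of cost at most $1$ and mesh at most $\sigma$, there are $p_1,p_2\in C_c^\infty(0,\infty)$, each of amplitude at most $\eta$ and energy at most $(1+\eta)\int|p_0|^2$, such that for every $\epsilon$
$$\left|\int_{-B}^B\Gamma(x,G_{p_1},G_{p_2})\,d\omega-\int_{-B}^B\!\int_{\mathbb T}\Gamma(x,G_1,G_2)\,d\theta\,d\omega\right|\le\eta .$$

*Proof:* The class $\mathcal U_1=\mathcal U_0^+$ contains $e^{i(\omega\tau+t\alpha^2)}$ for all real $\tau$ and $t\ge0$. Differentiating at $\tau=t=0$ shows that its closed span contains all polynomials in $\omega$ and $\alpha^2$. These separate points of $K$, so the span is dense in $C(K)$.

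Given a continuous real $\phi$, add a multiple of $2\pi$ to make it positive, and approximate $\sqrt\phi/\alpha$ by $P\in\operatorname{span}\mathcal U_1$. This shows that $e^{i\phi}$ is a uniform limit of members of $\mathcal U_1^+$. As the trains are finite, we may assume that their phases lie in $\mathcal U_1^+$.

Apply Lemma 1 twice, with a small tolerance. Since $\Gamma$ is bounded and uniformly continuous, its $\theta$ average changes as little as we wish. We obtain trains of cost at most $1+\eta$, arbitrarily small mesh, and phases $e^{i(\phi_j+\omega\tau_j)}\in\mathcal U_0$. For each of them put
$$p(t)=\sum_js_je^{i\phi_j}\,p_0(t-j\tau-\tau_j).$$
For large $\tau$ the summands have disjoint, ordered supports in $(0,\infty)$. This gives the bounds on energy and amplitude.

By (4), $G_p(x)$ equals the propagator of the train at $\theta=\omega\tau/2\pi$, up to $O(\sum s_j^3)$. Finally, for continuous $f$ on $K\times\mathbb T$,
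$$\int f(x,\omega\tau/2\pi)\,d\omega\longrightarrow\iint f\,d\theta\,d\omega\qquad(\tau\to\infty),$$
uniformly in $\epsilon$. $\square$

## III. STEERING THE BLOCH EQUATIONS WITH BOUNDED ENERGY

Weak rotations with random phases make the height $z$ of a unit vector diffuse, with generator proportional to $\Delta=\partial_z(1-z^2)\partial_z$. The identity
$$\Delta\log(1\pm z)=-1$$
shows that the logarithm of the distance to a pole decreases, on average, at a fixed rate per unit energy. With an ideal train, each member $x$ can direct its energy to those $\theta$ at which it has not yet arrived.

**Lemma 3.** Let $n:K\to S^2$ and $c:K\to[-1,1]$ be continuous, with $1\pm c\ge e^{-\alpha^2/4}(1\pm n_z)$ for both signs. For $0<\eta<1$ there is an ideal train of cost $1$ and arbitrarily small mesh such that
$$\int_{\mathbb T}\big|(G(x,\theta)n(x))_z-c(x)\big|\,d\theta\le4\eta\qquad\text{for all }x.$$

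*Proof:* Choose a smooth convex $\Psi$ with $\Psi(t)=0$ for $t\le0$ and $\Psi(t)=t-\eta/2$ for $t\ge\eta$. Then $t_+-\eta/2\le\Psi(t)\le t_+$. Put
$$F_x(z)=\sum_\pm\Psi\Big(\log\frac{1\pm z}{1\pm c(x)+\eta}\Big),$$
and regard it also as a function on the sphere. At most one summand is nonzero at any point. The function $F_x$ is smooth, with derivative bounds that depend only on $\eta$. Moreover,
$$\Delta F_x=-1\ \text{ wherever }F_x>\eta/2,\qquad F_x(n)\le\alpha^2/4 .$$
Constants below may depend on $\eta$.

We build the train in $Q$ stages, each of cost $1/Q$. Let $Y(x,\theta)$ be the state at the start of a stage, so that initially $Y=n$. Put $W(x)=\int F_x(Y)\,d\theta$. For a small $b>0$, define the probability density
$$\rho_x(\theta)=\frac{b^2+(F_x(Y)-\eta/2)_+}{b^2+\int(F_x(Y)-\eta/2)_+\,d\theta}\le Cb^{-2}.$$
It is positive and continuous in $(x,\theta)$. Hence the quantiles $\theta_i(x)$ defined by $\int_0^{\theta_i}\rho_x=i/J$, for $1\le i\le J$, are continuous.

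The stage consists of $J$ blocks. Block $i$ has taps
$$(QJ\ell)^{-1/2}\,e(-k\theta_i(x)),\qquad0\le k<\ell,$$
and is delayed by $D^i$ slots, with $D$ a large integer. By (6), it acts as a $z$ rotation followed by $R(S^{(i)}e(D^i\theta))$, up to $O((\ell/J)^{3/2})$. If $\mathcal F_\ell$ is the Fejér kernel, then
$$V:=\sum_i|S^{(i)}|^2=\frac{\alpha^2}{QJ}\sum_i\mathcal F_\ell(\theta-\theta_i)\longrightarrow\frac{\alpha^2}{Q}\,\mathcal F_\ell*\rho_x$$
uniformly as $J\to\infty$. The limit is at most $Cb^{-2}/Q$.

As $D\to\infty$, the curve $(\theta,D\theta,\dots,D^J\theta)$ equidistributes in $\mathbb T^{J+1}$. In computing the new value $W'$, we may therefore replace the factors $e(D^i\theta)$ by independent uniform phases. The error tends to zero uniformly in $x$.

For a smooth function $f$ of the height and a uniform phase $\phi$, Taylor's formula gives
$$\mathbb E\,f\big(R(we^{i\phi})Z(t)Y\big)=f(Y)+\tfrac14|w|^2\Delta f(Y)+O(|w|^3).$$
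Apply this first to $f=\Delta F_x$. It shows that the expectation of $\Delta F_x$ stays within $O(V)+o(1)$ of its initial value throughout the stage. Apply it next to $f=F_x$. The expectation of $F_x$ at the end of the stage is
$$F_x(Y)+\tfrac14V\Delta F_x(Y)+O(V^2)+o(1)\qquad(J\to\infty).$$
Also, $\mathcal F_\ell*(\Delta F_x(Y))\to\Delta F_x(Y)$ uniformly as $\ell\to\infty$. Choosing $\ell$, then $J$, then $D$ large, we obtain
$$W'=W+\frac{\alpha^2}{4Q}\int\rho_x\,\Delta F_x(Y)\,d\theta+O_b(Q^{-2}).\tag{11}$$
The constant is the same at every stage, and the mesh is as small as we wish.

If $W\ge\eta/2+b$, the denominator of $\rho_x$ is at least $b$. Then $\rho_x$ has mass at most $b$ on $\{F_x(Y)\le\eta/2\}$, and (11) gives
$$W'\le W-\frac{\alpha^2/4-\eta'}{Q},\qquad\eta'=Cb+C_b/Q.$$
Otherwise, $W'\le\eta/2+b+C_b/Q$.

Fix $b$ small and then $Q$ large, so that the last bound is at most $\eta$ and $\eta'\le\min(\eta,\min\alpha^2/4)$. By induction, after $k$ stages
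$$W\le\max\Big\{\eta,\ \frac{\alpha^2}4-\frac kQ\Big(\frac{\alpha^2}4-\eta'\Big)\Big\}.$$
At $k=Q$ this gives $W\le\eta$. Finally, $t-t'\le2\log(t/t')$ for $0<t'\le t\le2$, so $|z-c|\le\eta+2(F_x(z)+\eta/2)$. Integrating in $\theta$ finishes the proof. $\square$

**Theorem 1.** Let $n:K\to S^2$ and $c:K\to[-1,1]$ be measurable. Suppose there is $m\ge0$ with $\int_{-B}^Bm\,d\omega\le E$ such that, almost everywhere and for both signs,
$$1\pm c\ \ge\ \gamma\,(1\pm n_z),\qquad\gamma=\exp\big(-\tfrac\pi2\epsilon^2m(\omega)\big).\tag{12}$$
Then smooth pulses of energy at most $E$ and arbitrarily small amplitude make $\|X(T)\cdot n-c\|$ arbitrarily small.

*Proof:* If $m=0$, use the zero pulse. Otherwise note that (12) says $c=\gamma n_z+(1-\gamma)h$ for some measurable $h$ with $|h|\le1$.

Approximate $\sqrt{2\pi m}$ in $L^2(\mathbb R)$ by a real, smooth, compactly supported function of smaller norm that is positive on $[-B,B]$. Multiply its inverse transform by a wide even cutoff. This gives $p_0$ as in Section II, with $\int|p_0|^2<E$ and with $\gamma'=e^{-\alpha^2/4}$ close to $\gamma$ in $L^2$.

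Next approximate $n$ and $h$ in $L^2$ by continuous maps $n'$ into $S^2$ and $h'$ into $[-1,1]$. Lemma 3 applies to $n'$ and $c'=\gamma'n'_z+(1-\gamma')h'$. Lemma 2, with $\Gamma=|(G_1n')_z-c'|^2$, converts the train into a pulse. By (3), $X(T)\cdot n'$ is close to $c'$. Since $|X(T)|=1$, the additional error is at most $\|n-n'\|+\|c-c'\|$, whatever the pulse. $\square$

The construction in [3] produces whole rotations. These too have an energy bound independent of the target.

**Theorem 2.** For every measurable $\Theta:K\to SO(3)$, every $0<r<1$ and every $A>0$, there is a pulse of amplitude at most $A$ with $\|U-\Theta\|\le r$ and energy at most
$$\frac{24B}{\pi(1-\delta)^2}\log\frac8r .$$

*Proof:* Take the constant $m=\frac4\pi(1-\delta)^{-2}\log(8/r)$, so that $\gamma\le(r/8)^2$. We use three pulses, each of energy at most $2Bm$. Let $\eta=r/12$.

Apply Theorem 1 with $n=\Theta e_z$ and $1-c=\gamma(1-n_z)$. This gives a propagator $U_1$ with $\|U_1e_z-\Theta e_z\|\le r/4+\eta$. A rotation that moves $e_z$ by a distance $t$ is within $t$ of a $z$ rotation. Approximating the angle of that rotation by a continuous function $\phi$, we get
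$$\|U_1^{-1}\Theta-Z(\phi)\|\le r/4+2\eta.$$

It remains to produce $Z(\phi)$, which we do with a double spin echo. Choose $p_0$ for this $m$ as in the last proof. Lemma 3, with $n=-e_z$ and $c=1-2\gamma'$, gives an ideal train $G_1$ for which the root mean square of $|G_1e_z+e_z|$ over $K\times\mathbb T$ is at most $r/4+\eta/4$. Multiplying its phases by $e^{-i\phi/2}$ gives the ideal train $G_2=Z(-\phi/2)G_1Z(\phi/2)$. Put
$$\Gamma=\max_t\big|Z(t)G_2Z(t)G_1-Z(-\phi)\big|^2.$$
Any rotation $\Pi$ with $\Pi e_z=-e_z$ satisfies $\Pi Z(t)\Pi=Z(-t)$. Since $G_1$ is within $|G_1e_z+e_z|$ of such a rotation, $\Gamma\le4|G_1e_z+e_z|^2$ for this pair.

Take $p_1,p_2$ from Lemma 2, and choose $T$ so that both are supported in $(0,T/2)$. By (3), the function $p=p_1+p_2(\cdot-T/2)$ defines a pulse whose propagator satisfies
$$U_2^{-1}=Z(-\omega T/2)\,G_{p_2}\,Z(-\omega T/2)\,G_{p_1}.$$
With a small enough tolerance in Lemma 2, $\|U_2-Z(\phi)\|\le r/2+\eta$. Hence $\|U_1U_2-\Theta\|\le r$. $\square$

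In particular, this energy suffices to steer any measurable initial profile to within $r$ of any measurable final profile.

## IV. MINIMUM ENERGY

**Definition 1.** Given a measurable $n:K\to S^2$, a function $c$ is *weak field reachable along $n$ with energy $E$* if $X(T)\cdot n\to c$ in $L^2$ along a sequence of pulses with energies at most $E$ and amplitudes tending to zero.

**Definition 2.** For $A,r>0$, let $E_A(n,r)$ be the infimum of those $E$ for which pulses of amplitude at most $A$ and energy at most $E$ make $\|(|X(T)-n|-r)_+\|$ arbitrarily small.

The lower bounds come from continuation to complex frequencies. Fix $\epsilon$ and a unit vector $n\ne e_z$, and let $\psi(0)$ be a unit spinor with Bloch vector $n$. Solve
$$\dot\psi_1=i\zeta\psi_1-\tfrac{i\epsilon}2\bar p\,\psi_2,\qquad\dot\psi_2=-\tfrac{i\epsilon}2p\,\psi_1,$$
and put $f(\zeta)=\psi_2(T)$. For real $\zeta=\omega$, the spinor $(e^{-i\omega t}\psi_1,\psi_2)$ represents $Gn$. By (3),
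$$2|f(\omega)|^2=1-X(T)\cdot n.$$
The function $f$ is entire. It is bounded by $1$ in the upper half plane, since $|\psi|$ is nonincreasing there.

Let $\mathcal P_y(\omega)=y/(\pi(\omega^2+y^2))$ be the Poisson kernel. Let $\mu=|\hat p|^2d\omega/2\pi$, a measure whose mass is the energy. Put $\kappa=\psi_1(0)/\psi_2(0)$.

**Lemma 4.** There is $C$, depending only on $n$, such that a pulse of amplitude at most $A$ and energy $E$ satisfies, for $y\ge CA$,
$$\left|\log\frac{2|f(\omega+iy)|^2}{1-n_z}+\frac\pi2\epsilon^2(\mathcal P_y*\mu)(\omega)\right|\le C\Big(\frac{|\kappa|A}{y}+\frac{EA^2}{y^3}\Big).\tag{13}$$

*Proof:* With $\zeta=\omega+iy$, the ratio $\rho=\psi_1/\psi_2$ satisfies
$$\rho(t)=\kappa e^{i\zeta t}-\frac{i\epsilon}2\int_0^te^{i\zeta(t-s)}\big(\bar p-p\rho^2\big)(s)\,ds.\tag{14}$$
As long as $|\rho|\le|\kappa|+1$, this gives $|\rho(t)|\le|\kappa|e^{-yt}+C'A/y$. For $y\ge2C'A$ the bound therefore persists, and $\psi_2$ never vanishes.

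Insert (14) into $\log(\psi_2(T)/\psi_2(0))=-\frac{i\epsilon}2\int p\rho\,dt$. The term containing $\kappa$ is $O(|\kappa|A/y)$. By the bound on $\rho$ and Young's inequality, the term containing $\rho^2$ is $O(|\kappa|^2A^2/y^2+EA^2/y^3)$. The remaining term has real part
$$-\frac{\epsilon^2}8\iint p(t)\bar p(s)\,e^{i\omega(t-s)-y|t-s|}\,ds\,dt=-\frac\pi4\epsilon^2(\mathcal P_y*\mu)(\omega).\qquad\square$$

**Theorem 3.** A function $c$ is weak field reachable along $n$ with energy $E$ if and only if (12) holds for some $m\ge0$ with $\int m\le E$. The condition remains necessary if the convergence in Definition 1 is only weak.

*Proof:* Sufficiency is Theorem 1. For necessity, suppose $c_k=X_k(T_k)\cdot n$ converges weakly to $c$. Along a subsequence, the measures $\mu_k$ converge vaguely to a measure $\mu$ of mass at most $E$. Let $m$ be the density of its absolutely continuous part.

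Fix $x=(\omega,\epsilon)$ with $n(x)\ne e_z$, and form $f_k$ from the fixed vector $n(x)$. Since $|f_k|^2$ is bounded and subharmonic,
$$2|f_k(\omega+iy)|^2\le\int_{-B}^B\mathcal P_y(\omega-\xi)\big(1-c_k(\xi,\epsilon)\big)\,d\xi+\mathcal R_y(x),$$
where
$$\mathcal R_y(x)=\int_{-B}^B\mathcal P_y(\omega-\xi)\,|n(\xi,\epsilon)-n(x)|\,d\xi+2\int_{|\xi|>B}\mathcal P_y(\omega-\xi)\,d\xi.$$
Keep $y$ fixed and let $k\to\infty$. By Lemma 4, the left side converges pointwise and boundedly in $x$ to
$$(1-n_z)\exp\big(-\tfrac\pi2\epsilon^2\,\mathcal P_y*\mu\big).$$
The right side converges weakly to the same expression with $c$ in place of $c_k$. So the inequality holds between these limits almost everywhere.

Now let $y\to0$ along a sequence. By Fatou's theorem on Poisson integrals, almost everywhere $\mathcal P_y*\mu\to m$, $\mathcal R_y\to0$, and the integral tends to $1-c$. Thus $1-c\ge\gamma(1-n_z)$. This also holds trivially where $n=e_z$. Replacing $(n,c)$ by $(-n,-c)$ gives the other sign, with the same $m$. $\square$

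**Theorem 4.** Let $E_*$ be given by (2).

(a) For every measurable $n$ and all $A,r>0$,
$$E_A(n,r)\le E_*(n,r),\qquad\lim_{A\to0}E_A(n,r)=E_*(n,r).$$

(b) For constant $n\ne e_z$ and fixed $A$, every pulse of amplitude at most $A$ with $\|X(T)-n\|\le r$ has energy at least
$$(1-o(1))\,\frac{8B}{\pi(1-\delta)^2}\log\frac1r\qquad(r\to0).$$
In particular, $E_A(n,r)/E_*(n,r)\to1$ as $r\to0$.

*Proof:* (a) We have $|X-n|^2=2(1-X\cdot n)$. The least $m\ge0$ for which $\gamma|n-e_z|^2\le r^2$ almost everywhere has integral $E_*$. Theorem 1, with this $m$ and $1-c=\gamma(1-n_z)$, gives the upper bound.

The quantity $E_A$ increases as $A$ decreases. If $E>\sup_AE_A$, there are pulses of energy at most $E$ whose amplitudes and errors in Definition 2 both tend to zero. A weak limit $c$ of $X(T)\cdot n$ satisfies $2(1-c)\le r^2$. Theorem 3 then gives $E\ge E_*$.

(b) Fix a small $\delta'>0$. For some $\epsilon\le1-\delta+\delta'$ we have $\int_{-B}^B|f|^2d\omega\le C_1r^2$, with $C_1$ independent of $r$. Fix $y\ge CA$ and put $h=\int_{-B}^B\mathcal P_y=\frac2\pi\arctan(B/y)$.

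The Poisson inequality for $\log|f|$, the bound $|f|\le1$ and Jensen's inequality give $\log|f(iy)|^2\le h\log(C_2r^2)$. Since $\mathcal P_y*\mu\le E/(\pi y)$, (13) implies
$$E\Big(\frac{\epsilon^2}{2y}+\frac{CA^2}{y^3}\Big)\ge2h\log\frac1r-C_3,$$
with $C_3$ independent of $r$. Divide by $\log(1/r)$. Let $r\to0$, then $y\to\infty$, then $\delta'\to0$. The last assertion follows because pulses with small error in Definition 2 satisfy $\|X(T)-n\|\le2r$. $\square$

**Remark.** Part (b) shows that the leading constant in Theorem 2 is within a factor of three of the best possible.

**Example: Broadband excitation.** Take $n=(1,0,0)$. By Theorem 3 and the convexity of $\gamma$ in $m$, the mean square error is minimized by $m=E/2B$. In the limit of weak fields, the least mean square error with energy $E$ is therefore exactly
$$\frac1\delta\int_{1-\delta}^{1+\delta}\exp\Big(-\frac{\pi\epsilon^2E}{4B}\Big)\,d\epsilon .$$

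**Example: Rf compensation without extra energy.** Let $\phi(\omega)\in[0,\pi]$ be a measurable flip angle profile with $\log\sec(\phi/2)$ integrable. The least energy with which $X_z(T)$ approximates $\cos\phi(\omega)$ arbitrarily well in $L^2(K)$ is
$$\frac{4}{\pi(1-\delta)^2}\int_{-B}^B\log\sec\frac{\phi(\omega)}2\,d\omega .\tag{15}$$
This holds under every amplitude bound, and also without one.

Sufficiency is Theorem 1 with $n=e_z$. For necessity, take $n=-e_z$ in Lemma 4, so that $\kappa=0$ and $|f|^2=(1+X_z)/2$. Multiply (13) by $y$, use the Poisson inequality, and let $y\to\infty$. This recovers the inequality known from inverse scattering [10, 11],
$$\int_{\mathbb R}\log\frac1{|f|}\,d\omega\le\frac\pi4\epsilon^2E,$$
valid for every pulse. Apply Fatou's lemma along an almost everywhere convergent subsequence, and let $\epsilon$ decrease to $1-\delta$.

The value (15) is thus already required by the spins with $\epsilon=1-\delta$ alone. For instance, saturation of the whole ensemble, $X_z=0$, can be approached with the fixed energy $4B\log2/(\pi(1-\delta)^2)$.

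Our pulses are extremely long. For rapidly varying targets, great length cannot be avoided.

**Theorem 5 (A negative result).** Every pulse of energy $E$ and duration $T$ satisfies, for $\epsilon\in[1-\delta,1+\delta]$,
$$\frac1{2B}\int_{-B}^B|\partial_\epsilon X(T)|\,d\omega\le C_\delta\Big(1+\frac EB\log(2+BT)\Big).\tag{16}$$
Consequently, at fixed energy, reaching $n=(\sin k\epsilon,0,\cos k\epsilon)$ with $\|X(T)-n\|\le1/2$ takes a time at least exponential in $k$.

*Proof:* Let $\mathcal G(\omega,\epsilon)$ be the $SU(2)$ lift of $G_p$, continued to complex $\epsilon$. The function
$$H(\epsilon)=\frac1{2B}\int_{-B}^B\log|\mathcal G(\omega,\epsilon)|\,d\omega$$
is continuous, nonnegative and subharmonic. It vanishes for real $\epsilon$, and Gronwall's inequality gives $H\le|\epsilon|\sqrt{ET}/2$.

For $\epsilon=i\sqrt t$, the matrix $\mathcal G$ lies in $SU(1,1)$. Hence $|\mathcal G|\le2|\mathcal G_{11}|$ and $|\mathcal G_{11}|\ge1$. The trace formula for the defocusing Zakharov–Shabat system [16] states that $\int_{\mathbb R}\log|\mathcal G_{11}|\,d\omega=\pi tE/4$. Therefore
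$$H(i\sqrt t)\le\min\Big\{\log2+\frac{\pi tE}{8B},\ \frac{\sqrt{tET}}2\Big\}.\tag{17}$$
The function $H(\sqrt\lambda)$ is $O(|\lambda|^{1/2})$ in the upper half plane. By the Phragmén–Lindelöf principle, it is bounded by the Poisson integral of its boundary values.

For real $\epsilon$, the matrix $\mathcal G^{-1}\partial_\epsilon\mathcal G$ is traceless and skew-Hermitian. So $\log|\mathcal G(\omega,\epsilon+iy)|=y|\partial_\epsilon\mathcal G|+O(y^2)$ as $y\downarrow0$. Dividing the Poisson bound at $\lambda=(\epsilon+iy)^2$ by $y$ and passing to the limit gives
$$\frac1{2B}\int_{-B}^B|\partial_\epsilon\mathcal G|\,d\omega\le\frac{2\epsilon}\pi\int_0^\infty\frac{H(i\sqrt t)}{(\epsilon^2+t)^2}\,dt.$$
Use the first bound in (17) for $t\le2+BT$ and the second for larger $t$. The tail is $O(\sqrt{E/B})=O(1+E/B)$. Since $|\partial_\epsilon X|\le2|\partial_\epsilon\mathcal G|$, (16) follows.

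For the stated target, the mean of $X(T)\cdot n$ is at least $7/8$. Integration by parts gives
$$\Big|\int X\cdot n\,d\epsilon\Big|\le\frac1k\Big(2+\int|\partial_\epsilon X|\,d\epsilon\Big).$$
Hence $k\le C'_\delta\big(1+(E/B)\log(2+BT)\big)$. $\square$

For transfers from equilibrium by weak fields, the single density $m(\omega)$ in (12) thus accounts for every restriction that energy places on a prescribed component of the magnetization. The constructions establish the limits and are too long to serve as practical sequences. Three questions remain open: whether the same energies suffice for uniform rather than $L^2$ convergence, what the sharp constant is for rotations, and how the minimum energy depends on a prescribed duration.
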